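# Limits of limit sets via a shortest counterexample

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guilloux and Weisman proved that faithful representations converging strongly to a geometrically finite representation in rank one are eventually geometrically finite, and that their limit sets and Cannon–Thurston maps converge. We give a short direct proof. By considering a shortest group element that would violate it, we show that the orbit maps converge uniformly in the compactified space. Geometric finiteness and both convergence statements follow from this estimate.

## 1. Introduction

Let $X$ be a rank-one symmetric space of noncompact type, scaled to have curvature at most $-1$, and let $G=\operatorname{Isom}(X)$. Fix $o\in X$. Identify $\overline X=X\cup\partial X$ with the closed unit ball of $T_oX$ by $\exp_o(tu)\mapsto(1-e^{-t})u$, for unit vectors $u$. We write $d$ for the distance in $X$ and $|x-y|$ for the Euclidean distance in $\overline X$.

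A representation $\rho:\Gamma\to G$ is *geometrically finite* if it has finite kernel and geometrically finite image. Its limit set is denoted $\Lambda_\rho$. Suppose that $\rho_n\to\rho$ *algebraically*, that is, pointwise. For a subgroup $H\le\Gamma$, we then say that $\rho_n(H)\to\rho(H)$ *geometrically* if every subsequential limit in $G$ of elements $\rho_n(h_n)$, with $h_n\in H$, lies in $\rho(H)$. The convergence is *strong* if this holds for $H=\Gamma$. It is *relatively strong* if this holds for every maximal $\rho$-parabolic subgroup $H$.

**Theorem A.** *Let $\rho_n:\Gamma\to G$ be faithful representations converging algebraically to a geometrically finite representation $\rho$, and put*
$$\Delta_n=\sup_{\gamma\in\Gamma}|\rho_n(\gamma)o-\rho(\gamma)o|.$$
*The following are equivalent:*

1. *$\rho_n\to\rho$ strongly;*
2. *$\rho_n\to\rho$ relatively strongly;*
3. *$\Delta_n\to0$.*

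*If they hold, then for all large $n$ the representation $\rho_n$ is geometrically finite, $\rho_n(\gamma)$ is loxodromic whenever $\rho(\gamma)$ is, and the Hausdorff distance between $\Lambda_{\rho_n}$ and $\Lambda_\rho$ is at most $\Delta_n$.*

**Theorem B.** *Suppose that these conditions hold, that every $\rho_n$ is geometrically finite, and that $\rho_n(\gamma)$ is parabolic whenever $\rho_1(\gamma)$ is. Then there are continuous equivariant (Cannon–Thurston) maps $f_n:\Lambda_{\rho_1}\to\Lambda_{\rho_n}$ and $f:\Lambda_{\rho_1}\to\Lambda_\rho$ with $\sup|f_n-f|\le\Delta_n$. In particular, $f_n\to f$ uniformly.*

Torsion and elementary groups are allowed. These statements contain both main theorems of Guilloux and Weisman [GW, Theorems 1.2 and 1.4], including the version for relatively strong convergence.

**Previous work.** Convergence of limit sets is due to Jørgensen and Marden [JM] for $\mathbb H^3$, and to McMullen [Mc] for real hyperbolic spaces. Uniform convergence of Cannon–Thurston maps for $\mathbb H^3$ is due to Mj and Series [MS].

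The general case was proved in [GW]. That proof translates the problem into the theory of extended geometrically finite representations, using Bowditch boundaries and relativization theorems. It identifies strong convergence with peripheral stability, and then applies Weisman's stability theorem [W1], which rests on the construction of a relative automaton. The only other proof I know in general rank one is Weisman's [W2, Theorem 1.11], which combines the automaton with group-theoretic Dehn filling. It also covers non-faithful $\rho_n$, which we do not consider.

**What is new.** The contribution is the proof, organized around condition 3. Proposition 4 obtains this condition from a shortest counterexample. Proposition 5 shows that any representation whose orbit map is uniformly close to that of $\rho$ is geometrically finite.

We use no automaton, no theory of relatively hyperbolic groups, and no stability theorem. Apart from elementary geometry, we quote only the classical facts (F1) and (F2) below, each about a single discrete group. The idea of exploiting expansion at limit points goes back to Sullivan [Su] and also underlies [W1]. Here minimality replaces the symbolic coding in those arguments.

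The proof of Theorem A is complete at the end of §4. Theorem B follows at once from it and from the existence of Cannon–Thurston maps. Existence is known [Fl, MOY, GP], but we prove it in §5 to keep the paper self-contained.

## 2. Background

We write $[x,y]$ for the geodesic between $x,y\in\overline X$, and $N_r$ for closed $r$-neighbourhoods in $X$. A sequence of group elements tends to $\infty$ if it leaves every compact set.

Let $\Gamma<G$ be discrete, with limit set $\Lambda$. Its elements of infinite order are parabolic or loxodromic. A *parabolic point* is the fixed point $p$ of a parabolic element. Its stabilizer is a maximal parabolic subgroup, or *cusp group*, and $p$ is *bounded* if this group acts cocompactly on $\Lambda\setminus\{p\}$. A point $\xi\in\partial X$ is *conical* if $d(g_io,[o,\xi])$ is bounded for some sequence $g_i\to\infty$ in $\Gamma$. For example, fixed points of loxodromic elements are conical. The group is *geometrically finite* if every limit point is conical or bounded parabolic.

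We use the following standard facts [B1, B2]. For (F2), see also [DSU, §12.4].

**(F1)** A cusp group is finitely generated and virtually nilpotent, has exactly one limit point, and contains no loxodromic element. An infinite virtually nilpotent subgroup of $\Gamma$ either lies in a cusp group, or contains a loxodromic element and preserves its axis.

**(F2)** If $\Gamma$ is geometrically finite, it has finitely many orbits of parabolic points. There are $R>0$ and an invariant, locally finite family of disjoint open horoballs $B_p$, one at each parabolic point and none containing $o$, such that every geodesic with both ends in $\Gamma o\cup\Lambda$ lies in
$$N_R(\Gamma o)\cup\bigcup_pB_p.$$

Fact (F2) is often stated for the convex hull of $\Lambda$, with arbitrarily small horoballs. Our form follows because these geodesics lie within bounded distance of that hull. It is immediate if $\Lambda$ has at most one point.

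In the hyperbolic plane, a segment at distance $t$ from a point subtends there an angle of at most $4\arctan e^{-t}$. By comparison the same holds in $X$, so
$$|x-y|\le 5e^{-d(o,[x,y])}.\tag{1}$$

Conversely, consider the geodesic rays and lines that come within $R$ of $o$. Their pairs of ends form a compact subset of $\overline X\times\overline X$ that misses the diagonal. Fix $c\in(0,1]$ such that $|x-y|\ge c$ for all these pairs $(x,y)$.

**Lemma 1.** *Let $g_j\to\infty$ in $G$, and let $x_j\in\overline X$.*

*(a) If $\limsup d(g_jo,[o,x_j])\le R$, then $\liminf|g_j^{-1}o-g_j^{-1}x_j|\ge c$.*

*(b) If $\liminf|g_j^{-1}o-g_j^{-1}x_j|>0$, then $d(g_jo,[o,x_j])$ is bounded and $|g_jo-x_j|\to0$.*

*Proof.* We have $d(g_jo,[o,x_j])=d(o,[g_j^{-1}o,g_j^{-1}x_j])$. In (a), every subsequential limit of the latter geodesics is a ray or line that comes within $R$ of $o$, so the choice of $c$ applies. In (b), boundedness follows from (1). Now let $y_j$ be the point of $[o,x_j]$ nearest to $g_jo$, and apply (1) to $[g_jo,y_j]$ and $[y_j,x_j]$. ∎

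The limit $\rho$ in Theorem A is faithful, since otherwise the groups $\rho_n(\ker\rho)$ would be arbitrarily small nontrivial subgroups of the Lie group $G$. In §§3–4 we therefore identify $\Gamma$ with $\rho(\Gamma)$, and fix horoballs, $R$ and $c$ as above.

## 3. The orbit maps converge uniformly

**Lemma 2.** *Let $\gamma_j\in\Gamma$ and $\gamma_jo\to\xi\in\partial X$. Then one of the following holds.*

*(C) There is a sequence $g_i\to\infty$ in $\Gamma$ with $d(g_io,[o,\xi])\le R$.*

*(P) The point $\xi$ is parabolic, with stabilizer $P$. After passing to a subsequence, there are $g\in\Gamma$ and elements $h_j\to\infty$ of $P$, all commuting with one parabolic element $z\in P$, such that $d(h_jgo,[o,\gamma_jo])\le R$.*

*Proof.* If the ray $[o,\xi]$ has arbitrarily distant points outside the horoballs, then (F2) gives (C). Otherwise, by connectedness, a tail of the ray lies in a single horoball, which must be centred at $\xi$.

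The segments $[o,\gamma_jo]$ converge to the ray, so for large $j$ they enter $B_\xi$, and they leave it at points $y_j$ with $d(o,y_j)\to\infty$. The point $y_j$ lies in none of the open horoballs, so it is within $R$ of some $g_jo$. The horoballs $g_j^{-1}B_\xi$ come within $R$ of $o$, so there are only finitely many of them. Thus the $g_j$ lie in finitely many cosets $Pg$.

By (F1), $P$ has a torsion-free nilpotent subgroup $P_0$ of finite index. Take $z\ne1$ in the centre of $P_0$, and pass to a subsequence along which the $g_j$ lie in a single coset $P_0g$. ∎

The next lemma is our only use of geometric convergence.

**Lemma 3.** *Assume condition 1 or 2 of Theorem A. Let $P$ be a cusp group fixing $\xi$, and let $h_n\to\infty$ in $P$ commute with a parabolic element $z\in P$. Then $\rho_n(h_n)o\to\xi$.*

*Proof.* We first show that $\rho_n(h_n)\to\infty$. Put $H=\Gamma$ under condition 1 and $H=P$ under condition 2. If the claim fails, then $\rho_n(h_n)\to h\in H$ along a subsequence. The elements $\rho_n(h^{-1}h_n)$ tend to $1$, and by faithfulness they are eventually nontrivial. Write them as $\exp v_n$ with $v_n\to0$, and pass to a subsequence so that $v_n/\|v_n\|\to v$. For every real $t$, suitable powers of these elements converge to $\exp(tv)$. Hence $H$ contains a one-parameter subgroup, contradicting discreteness.

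Put $x_n=\rho_n(h_n)o$. Since $z$ commutes with $h_n$, the distance
$$d(\rho_n(z)x_n,x_n)=d(\rho_n(z)o,o)$$
is bounded. Every subsequential limit of $x_n$ lies in $\partial X$, so it is fixed by $z=\lim\rho_n(z)$. It therefore equals $\xi$. ∎

**Proposition 4.** *Under condition 1 or 2 of Theorem A, $\Delta_n\to0$.*

*Proof.* Suppose not. After passing to a subsequence, $\Delta_n>\varepsilon$ for some fixed $\varepsilon\in(0,c)$. Choose $\gamma_n\in\Gamma$ with
$$|\rho_n(\gamma_n)o-\gamma_no|>\varepsilon\tag{2}$$
and with $d(o,\gamma_no)$ **as small as possible**. By algebraic convergence, $\gamma_n\to\infty$. We may assume that $\gamma_no\to\xi\in\partial X$.

Along a further subsequence, there are elements $g_n\to\infty$ of $\Gamma$ such that
$$\limsup d(g_no,[o,\gamma_no])\le R,\qquad |\rho_n(g_n^{\pm1})o-g_n^{\pm1}o|\to0.\tag{3}$$
To see this, apply Lemma 2.

- In case (C), for each fixed $i$ we have $\rho_n(g_i)\to g_i$ and $\lim_n d(g_io,[o,\gamma_no])\le R$. So it suffices to run through the sequence $(g_i)$ slowly enough.
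- In case (P), take $g_n=h_ng$, and apply (F1) and Lemma 3 to $h_n^{\pm1}$. Both $g_no$ and $\rho_n(g_n)o$ tend to $\xi$, and both $g_n^{-1}o$ and $\rho_n(g_n^{-1})o$ tend to $g^{-1}\xi$.

Put $\beta_n=g_n^{-1}\gamma_n$. For large $n$, (3) gives
$$d(o,\beta_no)\le d(o,\gamma_no)-d(o,g_no)+2R+1<d(o,\gamma_no).$$
By minimality, $|\rho_n(\beta_n)o-\beta_no|\le\varepsilon$. By Lemma 1(a), $\liminf|g_n^{-1}o-\beta_no|\ge c$. Together with (3), these give
$$\liminf|\rho_n(g_n)^{-1}o-\rho_n(\beta_n)o|\ge c-\varepsilon>0.$$
Lemma 1(b), applied to $g_n$ and to $\rho_n(g_n)$, now yields
$$|g_no-\gamma_no|\to0,\qquad|\rho_n(g_n)o-\rho_n(\gamma_n)o|\to0.$$
Since $|\rho_n(g_n)o-g_no|\to0$, this contradicts (2). ∎

## 4. Geometric finiteness

**Proposition 5.** *Let $\sigma:\Gamma\to G$ be a homomorphism with*
$$\Delta:=\sup_{\gamma\in\Gamma}|\sigma(\gamma)o-\gamma o|<c/2.$$
*Then $\sigma$ is geometrically finite and takes loxodromic elements to loxodromic elements. The Hausdorff distance between $\Lambda_\sigma$ and $\Lambda$ is at most $\Delta$.*

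*Proof.* All but finitely many $\gamma$ satisfy $|\gamma o-o|>3/4$, and hence $|\sigma(\gamma)o-o|>1/4$. So a neighbourhood of $1\in G$ has finite preimage, and $\sigma$ has finite kernel and discrete image. The two limit sets therefore consist of the subsequential limits of $\sigma(\gamma_j)o$ and of $\gamma_jo$, over all sequences $\gamma_j\to\infty$. This gives the bound on Hausdorff distance.

*Every non-conical point $\eta\in\Lambda_\sigma$ is parabolic.* Take any sequence with $\sigma(\gamma_j)o\to\eta$. Pass to a subsequence so that $\gamma_jo\to\xi$, and apply Lemma 2.

Suppose that (C) holds. Apply the definition of $\Delta$ to $g_i^{-1}\gamma_j$ and let $j\to\infty$, to get $|\sigma(g_i)^{-1}\eta-g_i^{-1}\xi|\le\Delta$. By Lemma 1(a),
$$\liminf_i|\sigma(g_i)^{-1}o-\sigma(g_i)^{-1}\eta|\ge c-2\Delta>0.$$
Then $\eta$ is conical by Lemma 1(b), a contradiction.

So (P) holds, and in the same way
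$$\liminf_j|\sigma(h_jg)^{-1}o-\sigma(h_jg)^{-1}\sigma(\gamma_j)o|\ge c-2\Delta>0.$$
Since $g$ is fixed, Lemma 1(b) shows that
$$d\bigl(\sigma(h_j)o,[o,\sigma(\gamma_j)o]\bigr)\text{ is bounded},\qquad\sigma(h_j)o\to\eta.\tag{4}$$
The element $\sigma(z)$ moves all the points $\sigma(h_j)o$ by the same distance, so it fixes $\eta$. It has infinite order, and it is not loxodromic because $\eta$ is not conical. So it is parabolic.

*The point $\eta$ is bounded parabolic.* Let $Q$ be its stabilizer in $\sigma(\Gamma)$. The elements $\sigma(h_j)$ commute with $\sigma(z)$, so they lie in $Q$. By (4), for large $j$ the element $\sigma(h_j)^{-1}$ moves $\sigma(\gamma_j)o$ strictly closer to $o$.

Let $F$ be the set of points of $\sigma(\Gamma)o$ that are nearest to $o$ within their $Q$-orbit. The sequence $\sigma(\gamma_j)o\to\eta$ was arbitrary, so we have shown that no sequence in $F$ converges to $\eta$. Thus $\overline F$ is a compact subset of $\overline X\setminus\{\eta\}$.

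Any $\zeta\in\Lambda_\sigma\setminus\{\eta\}$ is a limit of points $q_jx_j$ with $q_j\in Q$ and $x_j\in F$. If $q_j\to\infty$ along a subsequence, then $q_j^{\pm1}o\to\eta$ along it, and Lemma 1(b) gives $\zeta=\eta$. So the $q_j$ take finitely many values, and $\zeta\in Q(\overline F\cap\Lambda_\sigma)$. Hence $\eta$ is bounded parabolic, and $\sigma$ is geometrically finite.

*Loxodromic elements.* The axis of a loxodromic $\gamma\in\Gamma$ is not contained in one horoball. By (F2), after conjugating $\gamma$ we may assume that its axis comes within $R$ of $o$. Then $\liminf_j|\sigma(\gamma^j)o-\sigma(\gamma^{-j})o|\ge c-2\Delta>0$. So $\sigma(\gamma)$, which has infinite order, is not parabolic. ∎

**Proof of Theorem A.** By Proposition 4, each of conditions 1 and 2 implies condition 3.

Assume condition 3, and let $H\le\Gamma$. Suppose that $\rho_n(h_n)\to g$ along a subsequence, with $h_n\in H$. Then $h_no\to go\in X$, so these $h_n$ take finitely many values, and $g\in H$. This gives conditions 1 and 2. The remaining assertions follow from Proposition 5 as soon as $\Delta_n<c/2$. ∎

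## 5. Cannon–Thurston maps

The following known statement concerns two fixed representations. Our proof adapts Floyd's idea [Fl] of summing visual lengths along a path.

**Proposition 6.** *Let $\tau,\sigma:\Gamma\to G$ be faithful and geometrically finite, with $\sigma(\gamma)$ parabolic whenever $\tau(\gamma)$ is. Then there is a continuous equivariant map $f:\Lambda_\tau\to\Lambda_\sigma$ such that $\sigma(\gamma_j)o\to f(\xi)$ whenever $\tau(\gamma_j)o\to\xi\in\Lambda_\tau$.*

**Proof of Theorem B.** If $\rho_1(\gamma)$ is parabolic, then $\rho(\gamma)$ has infinite order and is a limit of parabolic elements. Being loxodromic is an open condition, so $\rho(\gamma)$ is parabolic. Proposition 6 therefore provides all the $f_n$ and also $f$. Given $\xi\in\Lambda_{\rho_1}$, choose $\gamma_j$ with $\rho_1(\gamma_j)o\to\xi$. Then
$$|f_n(\xi)-f(\xi)|=\lim_j|\rho_n(\gamma_j)o-\rho(\gamma_j)o|\le\Delta_n.\qquad∎$$

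For non-elementary groups, a continuous equivariant map is determined on the dense set of attracting fixed points. So these are the same maps as in [GW].

**Proof of Proposition 6.** It suffices to show that, for $\xi\in\Lambda_\tau$,
$$|\sigma(\alpha)o-\sigma(\beta)o|\to0\quad\text{as}\quad\tau(\alpha)o,\ \tau(\beta)o\to\xi.\tag{5}$$
Then $f(\xi)=\lim\sigma(\alpha)o$ is well defined and equivariant, and it is continuous by a diagonal argument. Fix horoballs as in (F2) for both representations, with a common $R$.

*Step 1: corresponding pieces.* We define convex sets $A_v$ and $B_v$, called $\tau$-pieces and $\sigma$-pieces. The index $v$ is either an element of $\Gamma$ or a parabolic point of $\sigma(\Gamma)$.

- For $v\in\Gamma$, put $A_v=\{\tau(v)o\}$ and $B_v=\{\sigma(v)o\}$.
- For a parabolic point $v$ with stabilizer $\Gamma_v\le\Gamma$, let $B_v$ be its horoball. By (F1), $\tau(\Gamma_v)$ preserves either a $\tau$-horoball or the axis of one of its loxodromic elements. Let $A_v$ be that horoball or axis.

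By hypothesis, every $\tau$-horoball is a piece. For parabolic $v$, the stabilizer of $A_v$ is virtually nilpotent and contains $\Gamma_v$, so it equals $\Gamma_v$ by (F1) applied to $\sigma$. Hence distinct parabolic points give distinct $A_v$. There are finitely many orbits of axes, so both indexed families are locally finite.

Both families are also equivariant. Consequently, for every $r$ there is $r'\ge r$ such that
$$\text{if one of }d(\tau(\gamma)o,A_v),\ d(\sigma(\gamma)o,B_v)\text{ is at most }r,\text{ the other is at most }r'.\tag{6}$$
Indeed, we may take $\gamma=1$, and then only finitely many $v$ are involved.

*Step 2: chains.* Let $\theta$ be $\tau$ or $\sigma$. Let $[x,y]$ be a subsegment of a geodesic as in (F2) for $\theta$, with $x$ and $y$ outside the horoballs. Put $x_0=x$. Let $x_{i+1}$ be the first point outside the horoballs at distance at least $1$ beyond $x_i$, or $y$ if $d(x_i,y)<1$. We reach $y$ in at most $d(x,y)+1$ steps.

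Choose $g_i\in\Gamma$ with $d(\theta(g_i)o,x_i)\le R$. Each step either has length at most $1$ or has both ends within $1$ of a single horoball. So consecutive points $\theta(g_i)o$ lie within $r_0=2R+1$ of a common $\theta$-piece.

Apply this to $\ell=[\tau(\alpha)o,\tau(\beta)o]$, with first element $\alpha$ and last element $\beta$. Let $\pi$ be nearest-point projection to $\ell$. There is a constant $D$, depending only on $X$, such that for every convex set $A$ the interval $\pi(A)$ either has length at most $D$ or lies in $N_D(A)$. This is because, by thinness of triangles, a geodesic whose ends have distant projections passes close to both projections.

Put $r_1=r_0'$ and $r_2=r_1+D+2R$. As long as some pair $\tau(g_{i-1})o,\tau(g_{i+1})o$ lies within $r_2$ of a common $\tau$-piece, delete $g_i$ and $x_i$ and renumber. We end with a chain $\alpha=g_0,\dots,g_m=\beta$ with two properties.

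- For $1\le i\le m$, the points $\tau(g_{i-1})o$ and $\tau(g_i)o$ lie within $r_2$ of some piece $A_{v_i}$.
- Each interval $\pi(N_{r_1}(A_v))$ contains at most two of the $x_i$. Otherwise it would contain three consecutive ones, and by the choice of $D$ and $r_2$ we could delete the middle one.

*Step 3: counting.* Put $t_i=d(o,B_{v_i})$. Apply the first construction of Step 2, with $\theta=\sigma$ and first element $1$, to the shortest segment from $o$ to the closure of $B_{v_i}$. Transfer the resulting chain to $\tau$ using (6). We obtain at most $t_i+2$ sets $N_{r_1}(A_v)$ whose union is connected and contains $o$ and $A_{v_i}$.

The projection of this union to $\ell$ is an interval containing at most $2t_i+4$ of the points $x_0,\dots,x_m$. It contains $\pi(o)$ and comes within $r_2+R$ of $x_i$. The points $x_0,\dots,x_{m-1}$ are at least $1$ apart. So at most $2t_i+K$ of the $x_j$ lie in $[\pi(o),x_i]$, where $K=r_2+R+6$. Counting on both sides of $\pi(o)$ gives
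$$\#\{i:t_i\le t\}\le4t+2K\qquad(t\ge0).\tag{7}$$

*Step 4: summing.* Put $\delta_i=|\sigma(g_{i-1})o-\sigma(g_i)o|$, so that $|\sigma(\alpha)o-\sigma(\beta)o|\le\sum_i\delta_i$. By (6), both points defining $\delta_i$ lie in the convex set $N_{r_2'}(B_{v_i})$. Hence (1) gives $\delta_i\le5e^{r_2'-t_i}$. Given $\varepsilon>0$, (7) therefore provides $T$, independent of $\alpha$ and $\beta$, such that
$$\sum_{t_i>T}\delta_i<\varepsilon.$$

At most $4T+2K$ terms remain, and they involve only the finitely many pieces $B_v$ within $T$ of $o$. As $\tau(\alpha)o,\tau(\beta)o\to\xi$, we have $d(o,\ell)\to\infty$, so all the $g_i$ tend to $\infty$ uniformly. Each set $N_{r_2'}(B_v)$ has at most one point at infinity, so the remaining terms tend to $0$. This proves (5). ∎
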